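\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{neigh}{Neighborhood}
\newtheorem*{potential}{Potential}
\newtheorem*{congestion}{Congestion}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Pot}{\mathrm{Potential}}
\newcommand{\Amen}{\mathrm{Amenability}}

\title{Stochastic Control via Induction on Flaws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A controller tries to steer a system to a state with no flaws, while noise overrides some of its moves. Achlioptas, Iliopoulos and Vlassis proved that it succeeds quickly under an entropic condition resembling the Lov\'asz Local Lemma (LLL). We give a short proof of their theorem that encodes no trajectories. We weight each state exponentially in the expected time needed to repair it. An entropy inequality for a single step shows that these weights obey the recurrence familiar from the existential LLL, and induction finishes the proof. The argument also improves the constant in the condition from $1/4$ to $1/\e$, and shows that the constant in the running time can be taken to be $10$.
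\end{abstract}

\section{Introduction}

Picture a machine with an enormous number of states and a list of things that can be wrong with it, called \emph{flaws}. A controller repeatedly attempts a randomized repair of the most urgent flaw present. A repair may create other flaws. Worse, with probability $p$ the intended move is replaced by an arbitrary one, perhaps because a sensor or an actuator failed. How long does it take until the machine is flawless?

For $p=0$ this is the question answered by algorithmic versions of the LLL. For $p>0$, Achlioptas, Iliopoulos and Vlassis~\cite{AIV} showed that a flawless state is reached quickly if each step injects enough Shannon entropy to pay for the flaws it may cause and for the noise. Their proof truncates the tree of trajectories at a probability threshold, describes a trajectory by its break sequence, and amortizes the entropy of that description over time.

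Here we prove their theorem by examining one step of the process. For each set $S$ of flaws we take a weighted count of the states whose flaws all lie in $S$. Such a state either lacks the most urgent flaw of $S$, and so is counted for a smaller set, or else it is about to have that very flaw repaired. In the second case we know which flaw is involved, so nothing has to be recorded about it. This dichotomy gives a recurrence, which we solve by induction. The only facts about entropy that we need are the chain rule and Gibbs' inequality.

\section{Formal Setting and Statement of Results}

We work in the model of~\cite{AIV}. All logarithms and entropies are in base $2$, and $h$ is the binary entropy function.

Let $\Omega$ be a finite set of states and let $F=\{f_1,\dots,f_m\}$ be a family of nonempty subsets of $\Omega$, the flaws, with a fixed priority order. Write $U(\sigma)=\{f\in F:\sigma\in f\}$. A state $\sigma$ is \emph{flawless} if $U(\sigma)=\emptyset$. Otherwise the flaw \emph{addressed} at $\sigma$, denoted $\pi(\sigma)$, is the element of $U(\sigma)$ of highest priority.

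The state evolves as a Markov chain with an arbitrary initial distribution and transition matrix
\[
\rho=(1-p)\,\rho_{\pr}+p\,\rho_{\ns}\enspace,
\]
where $p\in[0,1]$. The \emph{principal} matrix $\rho_{\pr}$ describes the controller's policy and $\rho_{\ns}$ describes the \emph{noise}; for us both are arbitrary stochastic matrices. For $c\in\{\pr,\ns\}$, let $A_c(\sigma)$ be the support of $\rho_c(\sigma,\cdot)$. Three quantities are attached to a flaw $f_i$.

\begin{neigh}
The set $\Gamma_c(f_i)$ consists of $f_i$ and of every flaw that lies in $U(\tau)\setminus U(\sigma)$ for some $\sigma,\tau$ with $\pi(\sigma)=f_i$ and $\tau\in A_c(\sigma)$. Thus
\begin{equation}\label{eq:cause}
U(\tau)\subseteq U(\sigma)\cup\Gamma_c(f_i)\qquad\text{whenever $\pi(\sigma)=f_i$ and $\tau\in A_c(\sigma)$.}
\end{equation}
Put $\Delta_i=|\Gamma_{\ns}(f_i)|\ge 1$.
\end{neigh}

\begin{potential}
$\Pot(f_i)=\min\{H[\rho(\sigma,\cdot)]:\pi(\sigma)=f_i\}$. If $f_i$ is never addressed this is $+\infty$, and we read $2^{-\infty}$ as $0$.
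\end{potential}

\begin{congestion}
$b_c^{i}=\log\max_{\tau\in\Omega}|\{\sigma\in f_i:\tau\in A_c(\sigma)\}|\ge 0$. Put $b_{\ns}=\max_i b_{\ns}^i$.
\end{congestion}

The condition for success is expressed through
\[
\Amen(f_i)=\Pot(f_i)-b^i_{\pr}
\qquad\text{and}\qquad
q_i(p)=p\Big(\Delta_i\big(b_{\ns}+\tfrac52+h(p)\big)-2-h(p)\Big)\enspace.
\]
Let $T\in\{0,1,\dots,\infty\}$ be the number of steps taken until the state is first flawless.

\begin{theorem}\label{thm:main}
Suppose that every flaw $f_i$ satisfies
\begin{equation}\label{eq:main}
\sum_{f_j\in\Gamma_{\pr}(f_i)}2^{-\Amen(f_j)+q_j(p)}<2^{-(2+h(p))}\enspace.
\end{equation}
Then $\Pr\big[\,T>10\,s\,(\log|\Omega|+m)\,\big]<\exp(-s)$ for all $s>1/2$.
\end{theorem}

\begin{remark}
This is Theorem~1 of~\cite{AIV}, with $10$ in place of a constant $R$ that depends on the slack in~\eqref{eq:main}. That paper also assumes that all nonzero transition probabilities lie in $(2^{-B},1-2^{-B})$ for a constant $B$, which enters its bound on the running time. We do not need this assumption.
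\end{remark}

\section{Related Work}

\subsection{Control under Noise}

The model and Theorem~\ref{thm:main}, apart from the improvements just noted, are due to Achlioptas, Iliopoulos and Vlassis~\cite{AIV}, who also explain the connection with partially observable Markov decision processes. Theirs is the only earlier proof we know. We keep two of its ideas: a step can be reversed at the price of revealing the noise coin and paying the corresponding congestion, and a constant probability of success can be amplified by restarting the analysis. Comparing the entropy a step consumes with the information needed to undo it goes back to Moser~\cite{Moser}.

\subsection{LLL Algorithmization}

Moser and Tardos~\cite{MT} made the LLL constructive for product measures. Achlioptas and Iliopoulos~\cite{AI} introduced the framework of flaws and actions, along with break sequences. It was extended by Achlioptas, Iliopoulos and Kolmogorov~\cite{AIK}, whose notation $\psi_i$ we borrow, then to dense but weak interactions by Achlioptas, Iliopoulos and Sinclair~\cite{AIS}, and recently to dynamic instances by Haeupler et al.~\cite{Dyn}. These analyses enumerate witnesses of long executions. Their conditions involve worst-case probability flows rather than Shannon entropy, and we know of no way to deduce Theorem~\ref{thm:main} from them.

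\subsection{Inductive Proofs}

Removing one bad event at a time is how the existential LLL is proved~\cite{EL,Shearer}, and our recurrence is modeled on that induction. Kolipaka and Szegedy~\cite{KS} and Harvey and Vondr\'ak~\cite{HV} use the polynomials arising from it to sum over witnesses. Bernshteyn~\cite{Bern} and Rosenfeld~\cite{Ros} showed that entropy compression can often be replaced by a direct induction when the goal is existence or counting. Our contribution is to place expected hitting times in the exponent of the count, so that an induction of this kind bounds the running time of a given chain.

\section{Termination via Expectation}

Write $\Pr_\sigma$ and $\ex_\sigma$ for the chain started at $\sigma$. It is enough to bound the mean of $T$. Indeed, suppose that $\ex_\sigma T\le M$ for every $\sigma$, and let $n=\lfloor \e M\rfloor$. Markov's inequality gives $\Pr_\sigma[T>n]\le M/(n+1)<1/\e$ for every $\sigma$. By the Markov property, $\Pr[T>kn]<\e^{-k}$ for every integer $k\ge1$ and every initial distribution. For $s>1/2$ we take $k=\lceil s\rceil\le 2s$ and get
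\begin{equation}\label{eq:tail}
\Pr[T>2\e sM]<\exp(-s)\enspace.
\end{equation}

Now let
\[
\gamma_i=2^{-\Amen(f_i)+q_i(p)+h(p)}\enspace,
\]
so that~\eqref{eq:main} reads $\sum_{f_j\in\Gamma_{\pr}(f_i)}\gamma_j<1/4$. Take $\delta=\log(4/\e)=0.557\ldots$, for which $2^{-\delta}/\e=1/4$ and $2\e/\delta<10$. Then Theorem~\ref{thm:main} is a consequence of~\eqref{eq:tail} and the next statement.

\begin{theorem}\label{thm:mean}
Let $\delta>0$. If $\sum_{f_j\in\Gamma_{\pr}(f_i)}\gamma_j\le 2^{-\delta}/\e$ for every flaw $f_i$, then $\ex_\sigma T\le(\log|\Omega|+m)/\delta$ for every state $\sigma$.
\end{theorem}

\section{Weighted Counts}

For an integer $t\ge0$, let $u_t(\sigma)=\ex_\sigma\min\{T,t\}$. This is zero if $t=0$ or $\sigma$ is flawless. In all other cases, conditioning on the first step gives
\begin{equation}\label{eq:step}
u_t(\sigma)=1+\sum_{\tau}\rho(\sigma,\tau)\,u_{t-1}(\tau)\enspace.
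\end{equation}
For $S\subseteq F$, define
\[
Z_t(S)=\sum_{\sigma:\,U(\sigma)\subseteq S}2^{\delta u_t(\sigma)}\enspace.
\]
These sums obey the following recurrence, which we prove in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:rec}
Let $t\ge1$ and let $f_i$ be the flaw of highest priority in a nonempty set $S\subseteq F$. Then
\[
Z_t(S)\le Z_t(S\setminus\{f_i\})+2^{\delta}\kappa_i\;Z_{t-1}\big(S\cup\Gamma_{\pr}(f_i)\big)^{1-p}\;Z_{t-1}\big(S\cup\Gamma_{\ns}(f_i)\big)^{p}\enspace,
\]
where $\kappa_i=2^{-\Pot(f_i)+h(p)+(1-p)b^i_{\pr}+p\,b^i_{\ns}}$ and $0^0=1$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:mean}}

Put $\psi_i=\e\,2^{\delta}\gamma_i$ and $w(S)=\prod_{f_j\in S}(1+\psi_j)$. The hypothesis says that $\sum_{f_j\in\Gamma_{\pr}(f_i)}\psi_j\le1$, so $w(\Gamma_{\pr}(f_i))\le\e$. As each flaw lies in its own neighborhood, every $\psi_j$ is at most $1$, so $w(\Gamma_{\ns}(f_i))\le2^{\Delta_i}\le\e\,2^{\Delta_i-1}$. Moreover,
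\[
q_i(p)=p\Big(b_{\ns}+\tfrac12+(\Delta_i-1)\big(b_{\ns}+\tfrac52+h(p)\big)\Big)\ge p\,(b^i_{\ns}+\Delta_i-1)\enspace,
\]
which together with $b^i_{\pr}\ge0$ gives $\kappa_i\,2^{p(\Delta_i-1)}\le\gamma_i$. Hence
\begin{equation}\label{eq:weights}
2^\delta\kappa_i\;w(\Gamma_{\pr}(f_i))^{1-p}\,w(\Gamma_{\ns}(f_i))^{p}\le\psi_i\enspace.
\end{equation}

We claim that $Z_t(S)\le|\Omega|\,w(S)$ for all $t$ and $S$. We use induction on $t$ and, for fixed $t$, on $|S|$. If $t=0$ or $S=\emptyset$, then every term of $Z_t(S)$ equals $1$ and the claim is clear. Otherwise, let $f_i$ be the flaw of highest priority in $S$ and let $S'=S\setminus\{f_i\}$. Since $f_i\in\Gamma_c(f_i)$, we have $w(S\cup\Gamma_c(f_i))\le w(S')\,w(\Gamma_c(f_i))$ for both values of $c$. By Lemma~\ref{lem:rec}, the induction hypothesis and~\eqref{eq:weights},
\begin{align*}
Z_t(S)&\le|\Omega|\,w(S')\Big(1+2^\delta\kappa_i\;w(\Gamma_{\pr}(f_i))^{1-p}\,w(\Gamma_{\ns}(f_i))^{p}\Big)\\
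&\le|\Omega|\,w(S')\,(1+\psi_i)=|\Omega|\,w(S)\enspace.
\end{align*}
This proves the claim. In particular, $2^{\delta u_t(\sigma)}\le Z_t(F)\le|\Omega|\,2^m$ for every $\sigma$ and $t$. Taking logarithms and letting $t\to\infty$ proves the theorem, by monotone convergence.\qed

\section{Proof of Lemma~\ref{lem:rec}}\label{sec:lemma}

We use Gibbs' inequality in the following form. If a random variable $X$ takes values in a finite set $G$, and $v:G\to\mathbb{R}$, then
\begin{equation}\label{eq:gibbs}
H[X]+\ex\,v(X)\le\log\sum_{\sigma\in G}2^{v(\sigma)}\enspace,
\end{equation}
with equality when the law $\mu$ of $X$ is proportional to $2^{v}$. This is Jensen's inequality, because the left side equals $\ex\log\big(2^{v(X)}/\mu(X)\big)$.

Let $G=\{\sigma:f_i\in U(\sigma)\subseteq S\}$. The quantity to be bounded is
\[
W=Z_t(S)-Z_t(S\setminus\{f_i\})=\sum_{\sigma\in G}2^{\delta u_t(\sigma)}\enspace,
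\]
so we may assume that $G\neq\emptyset$. Since $f_i$ has the highest priority in $S$, it is the flaw addressed at every state of $G$.

Draw $X\in G$ with $\Pr[X=\sigma]=2^{\delta u_t(\sigma)}/W$ and take one step of the chain. That is, toss an independent coin $C$, equal to $\ns$ with probability $p$ and to $\pr$ otherwise, and draw $Y$ from $\rho_C(X,\cdot)$. Given $X$, the law of $Y$ is $\rho(X,\cdot)$, so $H[Y\mid X]\ge\Pot(f_i)$. By the chain rule,
\[
H[X]+\Pot(f_i)\le H[X,Y]\le H[X,Y,C]=h(p)+H[Y\mid C]+H[X\mid Y,C]\enspace.
\]
Given $Y$ and $C=c$, the state $X\in f_i$ has at most $2^{b^i_c}$ possible values. The last term is therefore at most $(1-p)b^i_{\pr}+p\,b^i_{\ns}$, and so
\begin{equation}\label{eq:entropy}
H[X]\le\log\kappa_i+H[Y\mid C]\enspace.
\end{equation}
Summing below over the values $c$ of positive probability, we obtain
\begin{align*}
\log W&=H[X]+\delta\,\ex\,u_t(X)\\
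&\le\delta+\log\kappa_i+\sum_c\Pr[C=c]\,\Big(H[Y\mid C=c]+\delta\,\ex[u_{t-1}(Y)\mid C=c]\Big)\\
&\le\delta+\log\kappa_i+\sum_c\Pr[C=c]\,\log Z_{t-1}\big(S\cup\Gamma_c(f_i)\big)\enspace.
\end{align*}
The first line is the equality case of~\eqref{eq:gibbs}. The second combines~\eqref{eq:entropy} and~\eqref{eq:step}. The third applies~\eqref{eq:gibbs} to $Y$ conditioned on $C=c$, in which case $U(Y)\subseteq S\cup\Gamma_c(f_i)$ by~\eqref{eq:cause}. Exponentiating gives the lemma.\qed

\end{document}
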